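\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alphdefn}[alphthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\NN{\mathbb N}
\def\EE{\mathbb E}
\def\LL{\mathbf L}
\def\Nd{\mathcal N}
\def\tI{\tilde I}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

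\begin{document}

\title{Koopman representations and ghostly ideals in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ideal in the uniform Roe algebra of a space $X$ lies between a geometric ideal $I(U)$ and a ghostly ideal $\tI(U)$, for some invariant open set $U\subseteq\beta X$. When $U$ is countably generated, Wang and Zhang proved that the two coincide exactly when $X$ has partial Property A. We treat arbitrary $U$. We first show that the kernel of the Koopman representation of any quasi-invariant measure on $\beta X$ is the geometric ideal determined by its support. In particular, all maximal ideals are geometric. We then show that $I(U)=\tI(U)$ is equivalent to a version of Property A with variable scale and, for the sets $U$ coming from primitive ideals, to generic amenability. Finally, the theorem of Wang and Zhang holds for all $U$ if and only if the limit spaces of $X$ have uniform Property A. This settles their question on countable generation, in the negative in general.
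\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 47L20, 46L05, 51F30.\\
\textit{Keywords: Uniform Roe algebras, Geometric and ghostly ideals, Koopman representations, Partial Property A, Generic amenability}

\section{Introduction}

The uniform Roe algebra $C^*_u(X)$ of a discrete metric space $X$ is generated by the operators on $\ell^2(X)$ of finite propagation. It comes from index theory on open manifolds (see \cite{Roe03}), and is also the setting for the Fredholm theory of band-dominated operators \cite{SW17}. It is the reduced $C^*$-algebra of the coarse groupoid $G(X)$ of Skandalis, Tu and Yu \cite{STY02}, whose unit space is $\beta X$.

An ideal $J$ in $C^*_u(X)$ determines an invariant open set $U(J)\subseteq\beta X$ by $J\cap C(\beta X)=C_0(U(J))$. Conversely, an invariant open set $U$ determines the \emph{geometric ideal} $I(U)$ generated by $C_0(U)$. Chen and Wang \cite{CW04,CW05} proved that there are no other ideals if $X$ has Yu's Property A. For general $X$, Wang and Zhang \cite{WZ} introduced the \emph{ghostly ideal} $\tI(U)$, consisting of the operators whose limit operators vanish on $U^c=\beta X\setminus U$. They showed that $I(U)$ and $\tI(U)$ are the two ends of the lattice
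\[
\mathfrak I_U=\{J: U(J)=U\}.
\]
For $U=X$ these are the compact operators and the ideal $I_G$ of ghosts.

To decide when this lattice is a single point, they compared three conditions on a non-empty invariant open set $U$:
\begin{enumerate}
\item[(H1)] $X$ has \emph{partial Property A towards $U^c$}, that is, $G(X)_{U^c}$ is amenable;
\item[(H2)] $I(U)=\tI(U)$;
\item[(H3)] $I_G\subseteq I(U)$.
\end{enumerate}
One always has (H1) $\Rightarrow$ (H2) $\Rightarrow$ (H3). By \cite[Theorem H]{WZ}, the three are equivalent if $U$ is countably generated. The case $U=X$ is due to Roe and Willett \cite{RW14}. Whether (H2) implies (H1) for every $U$ is \cite[Question 9.4]{WZ}.

Since then, Wang, Fu and Zhang \cite{WFZ} have carried the theory over to Roe algebras, where partial Property A is part of a sufficient condition. Guo, Qian and Wang \cite{GQW} have shown that an ideal need not be the intersection of a geometric and a ghostly ideal, and have described the ideals for asymptotic expanders whose ghost ideal is generated by the averaging projection. Braga, Buss and Exel \cite{BBE} relate ideals to the representations attached to points of $\beta X$. To our knowledge, neither (H2) nor (H3) has been characterised for general $U$.

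In this paper we characterise both, and determine when they are equivalent to (H1). The starting point is a description of the lower end of $\mathfrak I_U$ by representations. A quasi-invariant probability measure $\mu$ on $\beta X$ gives a \emph{Koopman representation} $\kappa_\mu$ of $C^*_u(X)$ on $L^2(\beta X,\mu)$. Measures carried by a single orbit give the usual limit operators.

\begin{alphthm}[Theorem \ref{thm:kernel}]\label{A}
For every space $X$ and every quasi-invariant probability measure $\mu$ on $\beta X$,
\[
\ker\kappa_\mu=I(\beta X\setminus\supp\mu).
\]
\end{alphthm}

\begin{alphcor}[Corollaries \ref{cor:norm} and \ref{cor:sep}]
For every space $X$ the following hold.
\begin{enumerate}
\item An operator $T\in C^*_u(X)$ is invertible modulo $I(U)$ if and only if $\kappa_\mu(T)$ is invertible for every ergodic quasi-invariant $\mu$ on $U^c$.
\item If $U^c$ is separable, then $I(U)=\tI(U)$.
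\item Every maximal ideal in $C^*_u(X)$ is geometric.
\end{enumerate}
\end{alphcor}

Part (1) is a limit operator theorem without Property A. Part (3) sharpens \cite[Proposition D]{WZ}, according to which maximal ideals are ghostly.

Part (2) shows that (H2) can hold for reasons unrelated to amenability. The correct condition is obtained by replacing the constant bound on supports in Property A with an arbitrary function which tends to infinity at $U^c$.

\begin{alphdefn}[Definition \ref{defn:weakA}]
The space $X$ has \emph{weak partial Property A towards $U^c$} if the following holds for all $R,\eps>0$ and all $h:X\to[0,\infty)$ tending to infinity at every point of $U^c$. There are $D\subseteq X$ with $\overline D\supseteq U^c$ and probability measures $(\xi_x)_{x\in D}$ on $X$ such that $\|\xi_x-\xi_y\|_1\le\eps$ whenever $d(x,y)\le R$, and $\xi_x(z)=0$ whenever $d(x,z)>h(z)$.
\end{alphdefn}

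\begin{alphthm}[Theorem \ref{thm:main}]\label{D}
Let $X$ be a space and $U\subseteq\beta X$ any non-empty invariant open set. The following are equivalent:
\begin{enumerate}
\item $I(U)=\tI(U)$;
\item $\kappa_\mu$ factors through $C^*_r(G(X)_{U^c})$ for every quasi-invariant $\mu$ on $U^c$;
\item $X$ has weak partial Property A towards $U^c$.
\end{enumerate}
Moreover, $I_G\subseteq I(U)$ if and only if the condition in (3) holds for all proper functions $h$.
\end{alphthm}

For countably generated $U$, a diagonal argument makes $h$ constant and recovers \cite[Theorem H]{WZ}. In general the obstruction lies in the limit spaces $X(\omega)$.

\begin{alphthm}[Corollary \ref{cor:gap} and Theorem \ref{thm:range}]\label{E}
For every non-empty invariant open $U$, condition (H1) holds if and only if (H2) holds and $\{X(\omega)\}_{\omega\in U^c}$ has uniform Property A. Moreover, for a space $X$ the following are equivalent:
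\begin{enumerate}
\item the limit spaces of $X$ have uniform Property A;
\item (H1), (H2) and (H3) are equivalent for every $U$;
\item (H2) implies (H1) for every $U$;
\item (H3) implies (H2) for every $U$.
\end{enumerate}
\end{alphthm}

Thus \cite[Question 9.4]{WZ} has a positive answer for sequences of graphs of large girth, and a negative answer for every group without Property A.

For the sets $U$ which come from primitive ideals, the functions $h$ can be eliminated. What remains is amenability with an exceptional nowhere dense set (Definition \ref{defn:generic}).

\begin{alphthm}[Theorem \ref{thm:generic}]
Suppose that $U^c$ satisfies the countable chain condition, as it does whenever $\mathfrak I_U$ contains a primitive ideal. Then $I(U)=\tI(U)$ if and only if $G(X)_{U^c}$ is generically amenable.
\end{alphthm}

The proofs in \cite{RW14,WZ} use Sako's theorem on operator norm localisation \cite{Sak14} and assemble a ghost from a sequence of disjoint blocks. Without countable generation no sequence need suffice. We work instead with a measure on $U^c$ and tile $X$ by finite sets. Removing F{\o}lner sets one at a time is the method of Connes, Feldman and Weiss \cite{CFW}. Its use for Property A, and the passage by convex duality from partitions to probability measures, follow \cite{BNSWW,Ele21,Sak14}. Related weighted arguments occur in \cite{Sak20}. The additional difficulty here is that the tiles are unbounded, so that a small boundary for one measure says nothing about another. Lemma \ref{lem:tile} overcomes this by producing tiles which satisfy one inequality for all measures at once.

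Section \ref{sec:pre} fixes notation. Sections \ref{sec:koop} and \ref{sec:tile} construct the Koopman representations and the tilings. Theorems \ref{A}, \ref{D} and \ref{E} are proved in Sections \ref{sec:kernel}, \ref{sec:weak} and \ref{sec:range}. Section \ref{sec:generic} treats generic amenability, and Section \ref{sec:open} records what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
As in \cite{WZ}, a \emph{space} is a strongly discrete metric space of bounded geometry. We assume that $X$ is infinite and fix $x_0\in X$. Closed balls and neighbourhoods are written $B(x,r)$ and $\Nd_r(Y)$. Ideals are closed and two-sided.

We identify $\ell^\infty(X)$ with $C(\beta X)$ and put $\partial_\beta X=\beta X\setminus X$. Measures on $\beta X$ are finite positive Radon measures. We write $\mu(a)=\int a\,d\mu$, and $\mu(Y)=\mu(\overline Y)$ for $Y\subseteq X$. A \emph{weight} is a finitely supported non-negative function, also viewed as a measure. The weights of mass one on a set $Y$ form $\Prob(Y)$.

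\subsection{Limit spaces and limit operators}
For $R\in\NN$, split the edges of the bounded degree graph $\{0<d(x,y)\le R\}$ into finitely many matchings. Each matching defines an involution of $X$. Adding the identity gives a finite set $\Sigma_R$ of involutions with $\Sigma_Rx=B(x,R)$ for all $x$. Let $\Gamma$ be the countable group generated by all the $\Sigma_R$, and put $u_\gamma\delta_x=\delta_{\gamma x}$. An operator $T$ of propagation at most $R$ can be written
\begin{equation}\label{eq:dec}
T=\sum_{t\in\Sigma_R}a_tu_t,\qquad a_t\in\ell^\infty(X),\quad \|a_t\|\le\sup_{x,y}|T(x,y)|.
\end{equation}

The action of $\Gamma$ extends to $\beta X$ and has the same orbits as $G(X)$. The orbit of $\omega\in\partial_\beta X$ is the limit space $X(\omega)$. For $\gamma,\gamma'\in\Gamma$ the set $\{\omega:\gamma\omega=\gamma'\omega\}$ is clopen, because $\{x\in X:\gamma x\ne\gamma'x\}$ is a finite union of sets $Y$ with $\gamma Y\cap\gamma'Y=\emptyset$.

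The limit operator map $\Phi_\omega$ is the representation of $C^*_u(X)$ on $\ell^2(X(\omega))$ in which $C(\beta X)$ acts by multiplication and $\Gamma$ by permutations. For an invariant set $\Omega\subseteq\beta X$, let $\Phi_\Omega$ be the representation on $\ell^2(\Omega)$ given by the same rules. Thus $\Phi_X$ is the identity representation.

By \cite[Proposition 3.10]{SW17}, for each $r$ and $\omega\in\partial_\beta X$, the ball $B(z,r)$ is isometric to $B(\omega,r)\subseteq X(\omega)$ for $\omega$-almost all $z$. In these coordinates the entries of $\Phi_\omega(T)$ are the $\omega$-limits of those of $T$. Applying this to $T^*T$ gives
\begin{equation}\label{eq:local}
\lim_{z\to\omega}\|T\chi_{B(z,r)}\|=\|\Phi_\omega(T)\chi_{B(\omega,r)}\|.
\end{equation}

\subsection{Geometric and ghostly ideals}
The following facts are in \cite{CW04} and \cite[Sections 4 and 5]{WZ}. The map $U\mapsto\LL(U)=\{Y\subseteq X:\overline Y\subseteq U\}$ is a bijection from invariant open sets to \emph{ideals in $X$}, meaning families closed under subsets, finite unions and $R$-neighbourhoods. A non-empty $U$ contains $X$. We say that $D\subseteq X$ \emph{surrounds} $U^c$ if $\overline D\supseteq U^c$, equivalently if $X\setminus D\in\LL(U)$. The projections $\chi_Y$, $Y\in\LL(U)$, form an approximate unit for $I(U)$, so
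\begin{equation}\label{eq:dist}
\dist(T,I(U))=\inf\{\|T\chi_D\|: D\text{ surrounds }U^c\}.
\end{equation}
Every ideal $J$ satisfies $I(U(J))\subseteq J\subseteq\tI(U(J))$. We have $\tI(U)=\ker\Phi_{U^c}$ and $C^*_u(X)/\tI(U)=C^*_r(G(X)_{U^c})$. Since $\omega\mapsto\|\Phi_\omega(T)\delta_\omega\|$ is continuous, $\tI(U)=\ker\Phi_\Omega$ for every dense invariant $\Omega\subseteq U^c$.

\subsection{Partial Property A}
An \emph{$(R,\eps)$-map} on $D\subseteq X$ is a map $\xi:D\to\Prob(X)$ with $\|\xi_x-\xi_y\|_1\le\eps$ for all $x,y\in D$ with $d(x,y)\le R$. It has \emph{scale} $h:X\to[0,\infty)$ if $\xi_x(z)\neq0$ implies $d(x,z)\le h(z)$. It is enough to consider $R\in\NN$.

By \cite[Proposition 8.2]{WZ}, (H1) holds if and only if, for all $R,\eps$, some set surrounding $U^c$ carries an $(R,\eps)$-map of constant scale. A family of spaces has \emph{uniform Property A} if for all $R,\eps$ there is $S$ such that each member carries an $(R,\eps)$-map of scale $S$. Condition (H1) implies (H2), and implies uniform Property A for $\{X(\omega)\}_{\omega\in U^c}$ \cite[Proposition 7.2 and Corollary 8.4]{WZ}.

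We use two standard observations. Composing with a nearest point projection turns an $(R,\eps)$-map of scale $S$ on a finite set $W$ into one of scale $2S$ with values in $\Prob(W)$. Also, by compactness, a set carries an $(R,\eps)$-map of scale $S$ if all its finite subsets do.

\section{Koopman representations}\label{sec:koop}

Let $\mu$ be a probability measure on $\beta X$ which is quasi-invariant under $\Gamma$, and put $\rho_\gamma=d(\gamma\mu)/d\mu$. For $a\in C(\beta X)$ and $\eta\in L^2(\mu)$ set
\[
\kappa_\mu(a)\eta=a\eta,\qquad \kappa_\mu(u_\gamma)\eta=\rho_\gamma^{1/2}\cdot(\eta\circ\gamma^{-1}).
\]
This is the usual covariant pair of a non-singular action (compare \cite{LVW}). Up to unitary equivalence it depends only on the class of $\mu$.

Call $\mu$ \emph{tame} if every $\rho_\gamma$ is bounded. Enumerate the generators of $\Gamma$ and give the $i$-th one length $i$. At most $2^n$ elements have length $n$, so for any probability measure $\nu$ we can normalise $\sum_\gamma3^{-|\gamma|}\gamma\nu$. The result is a tame measure, the \emph{saturation} of $\nu$. It dominates a positive multiple of $\nu$, and is equivalent to $\nu$ if $\nu$ is quasi-invariant. Hence we may always assume tameness.

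\smallskip
\noindent\textbf{Convention.} Given a tame $\mu$ and $\Sigma=\Sigma_R$, put $K=\sum_{t\in\Sigma}\|\rho_t\|_\infty$, so that $K\ge|\Sigma|$. For functions $f_t:X\to[0,K]$ with finitely many values, and a measure $\nu$, put
\[
Q(\nu)=\sum_{t\in\Sigma}\|t\nu-f_t\nu\|.
\]
Since $Q(\mu)=\sum_t\|\rho_t-f_t\|_{L^1(\mu)}$, we can make $Q(\mu)$ arbitrarily small by the choice of the $f_t$, without changing $K$.
\smallskip

Call a state on $C^*_u(X)$ \emph{finite} if it is a finite convex combination of vector states of finitely supported vectors. Its restriction to $\ell^\infty(X)$ lies in $\Prob(X)$. The next lemma is Day's convexity argument.

\begin{lem}\label{lem:day}
Every state $\phi$ on $C^*_u(X)$ extending $\mu$ is a weak$^*$ limit of finite states whose restrictions $m_i$ satisfy $\limsup_i Q(m_i)\le Q(\mu)$.
\end{lem}

\begin{proof}
Finite states are weak$^*$ dense in the state space. Suppose that $Q(m)\ge q>Q(\mu)$ for the restrictions $m$ of all finite states in some convex open neighbourhood of $\phi$. The corresponding vectors $(tm-f_tm)_t$ form a convex subset of $\bigoplus_t\ell^1(X)$ which misses the open ball of radius $q$. By Hahn--Banach there are real $s_t\in\ell^\infty(X)$ of norm at most one with $\sum_t(tm-f_tm)(s_t)\ge q$ for all these $m$. This inequality passes to the weak$^*$ limit $\mu$ and gives $Q(\mu)\ge q$, a contradiction.
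\end{proof}

Let $T$ be as in \eqref{eq:dec} and put $L=\sum_t\|a_t\|$. For $g,g'\in\ell^\infty(X)$ define
\[
w_{g,g'}(x)=\sum_{t\in\Sigma}a_t(x)f_t(x)^{1/2}g(tx)\overline{g'(x)}.
\]
Suppose $\|g\|_\infty,\|g'\|_\infty\le M$ and $m\in\Prob(X)$. The inequality $|\sqrt p-\sqrt q|^2\le|p-q|$ and Cauchy--Schwarz give
\begin{align}
\big|\langle Tg\sqrt m,g'\sqrt m\rangle-m(w_{g,g'})\big|&\le LM^2Q(m)^{1/2},\label{eq:wm}\\
\Big|\sum_t\langle\kappa_\mu(a_t)\kappa_\mu(u_t)g,g'\rangle-\mu(w_{g,g'})\Big|&\le LM^2Q(\mu)^{1/2}.\label{eq:wmu}
\end{align}

\begin{lem}
The pair $\kappa_\mu$ extends to a representation of $C^*_u(X)$. If $\mu$ is carried by countably many orbits $X(\omega_n)$, each of positive measure, then $\kappa_\mu\cong\bigoplus_n\Phi_{\omega_n}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:day} to any state extending $\mu$, use \eqref{eq:wm} and \eqref{eq:wmu}, and let $Q(\mu)\to0$. This gives
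\[
\Big|\sum_t\langle\kappa_\mu(a_t)\kappa_\mu(u_t)g,g'\rangle\Big|\le\|T\|\,\|g\|_{L^2(\mu)}\|g'\|_{L^2(\mu)}.
\]
Hence $\kappa_\mu(T)=\sum_t\kappa_\mu(a_t)\kappa_\mu(u_t)$ is well defined and contractive. If $\gamma^{-1}$ and $t$ agree on a clopen set, then $\rho_\gamma=\rho_t$ there, so this definition agrees with the original one for each $u_\gamma$. By covariance, $\kappa_\mu$ is a $*$-homomorphism. For atomic $\mu$, multiplication by $\omega\mapsto\mu(\{\omega\})^{1/2}$ gives the asserted equivalence.
\end{proof}

\section{Tilings}\label{sec:tile}

We keep the Convention of Section \ref{sec:koop}. For a weight $m$ on $\beta X$ and sets $P\subseteq Z\subseteq\beta X$, define
\begin{gather*}
Q_Z(m)=\sum_{t\in\Sigma}\sum_{x\in Z\cap tZ}|m(tx)-f_t(x)m(x)|,\\
\partial_ZP=\{x\in P: tx\in Z\setminus P\text{ for some }t\in\Sigma\}.
\end{gather*}
If the sets $P_j$ are disjoint, then $\sum_jQ_{P_j}(m)\le Q(m)$.

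\begin{lem}\label{lem:tile}
Let $c$ be a real function on $Z$, and let $\eta_0$ be a weight with $\eta_0(\chi_Zc)>Q(\eta_0)$. Then there is a non-empty $P\subseteq Z\cap\supp\eta_0$ such that
\begin{equation}\label{eq:tile}
m(\partial_ZP)\le m(\chi_Pc)+Q_P(m)\qquad\text{for every weight }m.
\end{equation}
\end{lem}

\begin{proof}
Consider the weights $\eta$ supported in $Z\cap\supp\eta_0$ with $Q_Z(\eta)<\eta(c)$. One of them is $\chi_Z\eta_0$. Choose one whose support $P$ is minimal. It is non-empty because the inequality is strict. For $x\in P$ put
\[
b(x)=\sum_{t:\,tx\in Z\setminus P}(1+f_t(x)).
\]
Then $b\ge\chi_{\partial_ZP}$, and $Q_Z(m)=Q_P(m)+m(b)$ for all $m$ supported in $P$.

If \eqref{eq:tile} fails, some weight $m$ supported in $P$ satisfies $m(b)>m(c)+Q_P(m)$. Rescale it so that $m\le\eta$, with equality at some point of $P$. Then
\begin{align*}
Q_Z(\eta-m)&\le Q_P(\eta)+Q_P(m)+\eta(b)-m(b)\\
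&=Q_Z(\eta)+Q_P(m)-m(b)<(\eta-m)(c).
\end{align*}
The weight $\eta-m$ has smaller support than $\eta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:tiling}
Let $\mathcal F$ be a family of pairs $(B,c)$, where $B\subseteq X$ and the $c$ are uniformly bounded real functions on $X$. There are a partition $X=Z\sqcup\bigsqcup_jP_j$ and pairs $(B_j,c_j)\in\mathcal F$, with $P_j\subseteq B_j$ finite, such that:
\begin{enumerate}
\item $m(\chi_Zc)\le Q(m)$ for all $(B,c)\in\mathcal F$ and all weights $m$ supported in $B$;
\item the set $\Delta$ of points $x$ for which $B(x,R)$ meets two members of the partition satisfies
\[
K^{-1}\mu(\Delta)\le\mu\Big(\sum_j\chi_{P_j}c_j\Big)+Q(\mu).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use transfinite recursion. At stage $j$, let $Z_j$ be the complement in $X$ of the tiles already chosen. If (1) holds for $Z_j$, stop and put $Z=Z_j$. Otherwise Lemma \ref{lem:tile} gives $(B_j,c_j)\in\mathcal F$ and a non-empty finite $P_j\subseteq Z_j\cap B_j$ satisfying \eqref{eq:tile} for $Z_j$ and $c_j$. Since $X$ is a set, the process stops.

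Put $\Delta^+=\bigcup_j\partial_{Z_j}P_j$ and $c^*=\sum_j\chi_{P_j}c_j$. Summing \eqref{eq:tile} gives $m(\Delta^+)\le m(c^*)+Q(m)$ for all weights $m$ on $X$. By Lemma \ref{lem:day} the same holds for $\mu$. If $x$ and $tx$ lie in different members of the partition, the one removed first lies in $\Delta^+$. Hence $\Delta\subseteq\bigcup_{t\in\Sigma}t\Delta^+$, and $\mu(\Delta)\le K\mu(\Delta^+)$.
\end{proof}

\section{Geometric ideals as Koopman kernels}\label{sec:kernel}

The main step is to show that $\kappa_\mu$ dominates every state extending $\mu$. We first replace finite states by vectors of the form $g\sqrt m$ with $g$ bounded.

\begin{lem}\label{lem:signs}
Let $\psi$ be a finite state with restriction $m$, let $S\in C^*_u(X)$ and $M>0$. There is $g\in\ell^\infty(X)$ with $\|g\|_\infty\le M$ and
\[
\re\langle Sg\sqrt m,g\sqrt m\rangle\ge\re\psi(S)-4\|S\|/M.
\]
\end{lem}

\begin{proof}
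Write $\psi=\sum_j\langle\,\cdot\,\xi_j,\xi_j\rangle$ and put $\xi=\sum_j\pm\xi_j$ with independent random signs. Then $\EE\langle S\xi,\xi\rangle=\psi(S)$, $\EE\|\xi\|^2=1$ and $\EE|\xi(x)|^4\le3m(x)^2$. Put $g=\xi/\sqrt m$ where $m>0$ and $|\xi|\le M\sqrt m$, and $g=0$ elsewhere. Then $\|g\sqrt m\|\le\|\xi\|$ and $\EE\|\xi-g\sqrt m\|^2\le3/M^2$. Hence
\[
\EE\big|\langle S\xi,\xi\rangle-\langle Sg\sqrt m,g\sqrt m\rangle\big|\le2\sqrt3\,\|S\|/M,
\]
and some choice of signs works.
\end{proof}

\begin{prop}\label{prop:dom}
Let $\mu$ be tame. Every state $\phi$ on $C^*_u(X)$ extending $\mu$ vanishes on $\ker\kappa_\mu$.
\end{prop}

\begin{proof}
We show that $\phi(T)\le0$ whenever $T\ne0$ is self-adjoint, has finite propagation and satisfies $\kappa_\mu(T)\le0$. This suffices: for self-adjoint $T_0\in\ker\kappa_\mu$ and a self-adjoint finite propagation approximation $T_1$, apply it to $\pm T_1-\|T_0-T_1\|$.

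Write $T$ as in \eqref{eq:dec}, put $w_g=\re w_{g,g}$, and fix $\eps>0$. For real $a\in\ell^\infty(X)$ we have
\begin{equation}\label{eq:CS}
|\phi(aT)|\le\|T\|\,\mu(a^2)^{1/2}.
\end{equation}
So $a\mapsto\re\phi(aT)$ has a density in $L^2(\mu)$. Approximating it, we obtain a real $e\in\ell^\infty(X)$ with
\begin{equation}\label{eq:e}
|\re\phi(\chi_YT)-\mu(\chi_Ye)|\le\eps^2\qquad\text{for all }Y\subseteq X.
\end{equation}
Put $M=4\|T\|/\eps^2$, $N=LM^2\sqrt K$ and $\Lambda=2NK$. For any choice of the $f_t$ we have $|w_g|\le N$ when $\|g\|_\infty\le M$. Now choose the $f_t$ so that
\[
LM^2Q(\mu)^{1/2}\le\eps^2\qquad\text{and}\qquad\Lambda Q(\mu)\le\eps^2.
\]
Apply Proposition \ref{prop:tiling} to the pairs $\big(X,(w_g-e+\eps)/\Lambda\big)$ with $\|g\|_\infty\le M$. Let $g_j$ be the function attached to $P_j$.

\emph{The remainder $Z$ is small.} Let $\psi$ be a finite state with restriction $m$, and take $g$ from Lemma \ref{lem:signs} for $S=\chi_ZT$. By \eqref{eq:wm} with $g'=\chi_Zg$,
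\[
m(\chi_Zw_g)\ge\re\psi(\chi_ZT)-\eps^2-LM^2Q(m)^{1/2}.
\]
Combining this with Proposition \ref{prop:tiling}(1) gives
\[
\eps\,m(Z)+\re\psi(\chi_ZT)-m(\chi_Ze)\le\eps^2+LM^2Q(m)^{1/2}+\Lambda Q(m).
\]
Let $\psi\to\phi$ as in Lemma \ref{lem:day} and use \eqref{eq:e}. We obtain $\mu(Z)\le4\eps$.

\emph{Gluing.} Define $g=g_j$ on $P_j$ and $g=0$ on $Z$. Then $w_g=w_{g_j}$ on $P_j\setminus\Delta$, and $w_g=0$ on $Z$. Hence $\sum_j\chi_{P_j}w_{g_j}\le w_g+2N\chi_\Delta$. Multiplying Proposition \ref{prop:tiling}(2) by $\Lambda$ gives
\[
2N\mu(\Delta)\le\mu(w_g)+2N\mu(\Delta)-\mu(\chi_{X\setminus Z}e)+\eps+\eps^2.
\]
By \eqref{eq:wmu} and $\kappa_\mu(T)\le0$, we have $\mu(w_g)\le\eps^2$. Therefore $\mu(\chi_{X\setminus Z}e)\le\eps+2\eps^2$. Finally, \eqref{eq:CS} and \eqref{eq:e} give
\[
\phi(T)=\re\phi(\chi_{X\setminus Z}T)+\re\phi(\chi_ZT)\le\eps+3\eps^2+2\|T\|\sqrt\eps.
\]
Let $\eps\to0$.
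\end{proof}

\begin{thm}\label{thm:kernel}
For every quasi-invariant probability measure $\mu$ on $\beta X$, we have $\ker\kappa_\mu=I(\beta X\setminus\supp\mu)$.
\end{thm}

\begin{proof}
We may assume that $\mu$ is tame. Put $U=\beta X\setminus\supp\mu$. Since $\kappa_\mu$ kills $C_0(U)$, it kills $I(U)$.

Conversely, let $\kappa_\mu(T)=0$. On self-adjoint elements consider the sublinear functional
\[
p(S)=\inf\{\mu(a): a\in\ell^\infty(X),\ a\ge S\}.
\]
Hahn--Banach gives a linear functional $\phi\le p$ with $\phi(T^*T)=p(T^*T)$. It is positive because $p(S)\le0$ for $S\le0$. It extends $\mu$ because $p(\pm a)=\pm\mu(a)$ for real $a\in\ell^\infty(X)$. Proposition \ref{prop:dom} now shows that $p(T^*T)=0$.

Given $\eps>0$, choose $a_n\ge T^*T$ with $\mu(a_n)\le\eps^28^{-n}$ for $n\ge1$. The set $D_n=\{x\in X:a_n(x)\le\eps^24^{-n}\}$ satisfies $\mu(D_n)\ge1-2^{-n}$ and $\|T\chi_{D_n}\|\le\eps2^{-n}$. Put $D=\bigcup_nD_n$. Then $\mu(\overline D)=1$, so $D$ surrounds $U^c$. Making the $D_n$ disjoint shows that $\|T\chi_D\|\le\sum_n\|T\chi_{D_n}\|\le\eps$. By \eqref{eq:dist}, $T\in I(U)$.
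\end{proof}

\begin{cor}\label{cor:norm}
Let $U\ne\beta X$ be invariant and open, and let $\mu$ range over the ergodic quasi-invariant probability measures on $U^c$.
\begin{enumerate}
\item $\dist(T,I(U))=\max_\mu\|\kappa_\mu(T)\|$ for every $T\in C^*_u(X)$.
\item $T$ is invertible modulo $I(U)$ if and only if every $\kappa_\mu(T)$ is invertible.
\item $\mathfrak I_U$ contains a primitive ideal if and only if $U^c=\supp\mu$ for some such $\mu$. In that case $I(U)$ is itself primitive.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\pi$ be an irreducible representation with kernel $J$. Let $\nu$ be the spectral measure on $\beta X$ of a unit vector, and $\mu$ its saturation. The vector is cyclic, so $\pi(\chi_Y)=0$ if and only if $\mu(Y)=0$. Thus $\supp\mu=U(J)^c$. The spectral projection of an invariant Borel set commutes with the range of $\pi$, so $\mu$ is ergodic. By Theorem \ref{thm:kernel}, $\ker\kappa_\mu=I(U(J))\subseteq J$.

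Hence every irreducible representation of $C^*_u(X)/I(U)$ factors through one of the $\kappa_\mu$. This gives (1) and (2), since irreducible representations attain norms and detect non-invertibility. For (3), it remains to note that $\kappa_\mu$ is irreducible when $\mu$ is ergodic, because $L^\infty(\mu)$ is maximal abelian.
\end{proof}

\begin{cor}\label{cor:sep}
If $U^c$ is separable, then $I(U)=\tI(U)$. Every $\ker\Phi_\omega$ and every maximal ideal is geometric.
\end{cor}

\begin{proof}
Let $\Omega$ be a countable dense invariant subset of $U^c$, and $\mu$ a probability measure on $\Omega$ charging every point. Then $\tI(U)=\ker\Phi_\Omega=\ker\kappa_\mu=I(U)$. Taking $\Omega=X(\omega)$ shows that $\ker\Phi_\omega$ is geometric. If $J$ is maximal and $\omega\notin U(J)$, then $J\subseteq\tI(U(J))\subseteq\ker\Phi_\omega$, so $J=\ker\Phi_\omega$.
\end{proof}

\section{Weak partial Property A}\label{sec:weak}

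From now on, invariant open sets are non-empty. We treat (H2) and (H3) together by allowing two of them.

\begin{defn}\label{defn:weakA}
Let $V\subseteq U$ be invariant open sets. A \emph{gauge for $V$} is a function $h:X\to[0,\infty)$ with $\{h\le n\}\in\LL(V)$ for all $n$. Equivalently, $h$ tends to infinity at every point of $V^c$. We say that $X$ has $\mathrm A(V,U)$ if, for all $R,\eps>0$ and every gauge $h$ for $V$, some set surrounding $U^c$ carries an $(R,\eps)$-map of scale $h$. We call $\mathrm A(U,U)$ \emph{weak partial Property A towards $U^c$}.
\end{defn}

The gauges for $V=X$ are the proper functions. So Theorem \ref{D} consists of the cases $V=U$ and $V=X$ of the following result.

\begin{thm}\label{thm:main}
For invariant open sets $V\subseteq U$, the following are equivalent:
\begin{enumerate}
\item $\tI(V)\subseteq I(U)$;
\item $\kappa_\mu$ vanishes on $\tI(V)$ for every quasi-invariant $\mu$ on $U^c$;
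\item $X$ has $\mathrm A(V,U)$.
\end{enumerate}
\end{thm}

We need two lemmas. The first uses the Convention of Section \ref{sec:koop}.

\begin{lem}\label{lem:transfer}
Let $\mu$ be tame, let $\Omega\subseteq\beta X$ be invariant, and let $\mathcal B$ be a family of subsets of $\Omega$ such that
\[
\|\kappa_\mu(T)\|\le\sup_{B\in\mathcal B}\|\Phi_\Omega(T)\chi_B\|\qquad\text{for all }T\in C^*_u(X).
\]
Let $a\in C(\beta X)$ be real, with $m(a)\le Q(m)$ for every weight $m$ supported in a member of $\mathcal B$. Then $\mu(a)\le2KQ(\mu)^{1/2}$.
\end{lem}

\begin{proof}
Let $\xi$ range over the finitely supported unit vectors supported in members of $\mathcal B$. For self-adjoint $H$, the hypothesis applied to $(H+\|H\|)^{1/2}$ gives
\begin{equation}\label{eq:H}
\langle\kappa_\mu(H)1,1\rangle\le\sup_\xi\langle\Phi_\Omega(H)\xi,\xi\rangle.
\end{equation}
Put $b_t=u_t-f_t^{1/2}$ and $H_0=\sum_{t\in\Sigma}b_t^*b_t$. By Cauchy--Schwarz and $|\Sigma|\le K$, for every $s>0$,
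\begin{align*}
Q(|\xi|^2)&\le2\sqrt K\sum_t\|\Phi_\Omega(b_t)\xi\|\le2K\langle\Phi_\Omega(H_0)\xi,\xi\rangle^{1/2}\\
&\le Ks+Ks^{-1}\langle\Phi_\Omega(H_0)\xi,\xi\rangle.
\end{align*}
So the right side of \eqref{eq:H} is at most $Ks$ for $H=a-Ks^{-1}H_0$. Also
\[
\langle\kappa_\mu(H_0)1,1\rangle=\sum_t\|\rho_t^{1/2}-f_t^{1/2}\|_{L^2(\mu)}^2\le Q(\mu).
\]
Hence $\mu(a)\le Ks+Ks^{-1}Q(\mu)$. Take the infimum over $s$.
\end{proof}

\begin{lem}\label{lem:minimax}
Let $F\subseteq\beta X$ be non-empty, closed and invariant. Let $\mathcal D$ be a family of clopen subsets of $F$ with $\inf_{\Delta\in\mathcal D}\mu(\Delta)=0$ for every tame $\mu$ on $F$. For every $\eps>0$, some convex combination of the functions $\chi_\Delta$, $\Delta\in\mathcal D$, is less than $\eps$ everywhere on $F$.
\end{lem}

\begin{proof}
Otherwise we can separate their convex hull from the open convex set of real continuous functions less than $\eps$. This gives a probability measure $\nu$ on $F$ with $\nu(\Delta)\ge\eps$ for all $\Delta\in\mathcal D$. The saturation of $\nu$ contradicts the hypothesis.
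\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $U\ne\beta X$. Corollary \ref{cor:norm} and Theorem \ref{thm:kernel} give ``(1) $\Leftrightarrow$ (2)''.

``(2) $\Rightarrow$ (3)'': Fix $R$, $\eps$ and a gauge $h$ for $V$, and write $B_z=B(z,h(z))$. Call a partition $\mathcal P$ of $X$ \emph{admissible} if each member is contained in some $B_z$. Let $\Delta(\mathcal P)$ be the set of $x$ for which $B(x,R)$ meets two members of $\mathcal P$.

Let $\mu$ be a tame measure on $U^c$. By (2) and \eqref{eq:local},
\[
\|\kappa_\mu(T)\|\le\sup_{\omega\in V^c}\|\Phi_\omega(T)\|\le\sup_{z\in X}\|T\chi_{B_z}\|.
\]
Given $\delta\in(0,1)$, choose the $f_t$ with $2KQ(\mu)^{1/2}\le\delta^2$. Apply Proposition \ref{prop:tiling} to the pairs $(B_z,\delta)$, $z\in X$. Part (2) of that proposition gives $\mu(\Delta)\le2K\delta$. Part (1) allows us to apply Lemma \ref{lem:transfer} to $\Omega=X$ and $a=\delta\chi_Z$, which gives $\mu(Z)\le\delta$. The tiles and the singletons of $Z$ form an admissible partition $\mathcal P$ with $\mu(\Delta(\mathcal P))\le(2K+1)\delta$.

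Since $\delta$ is arbitrary, Lemma \ref{lem:minimax} provides admissible partitions $\mathcal P_i$ and convex coefficients $\lambda_i$ such that
\[
D=\Big\{x\in X:\sum_i\lambda_i\chi_{\Delta(\mathcal P_i)}(x)<\eps/2\Big\}
\]
surrounds $U^c$. For each member of $\mathcal P_i$ choose a ball $B_z$ containing it, and put $z_i(x)=z$ for the points $x$ of that member. Then $\xi_x=\sum_i\lambda_i\delta_{z_i(x)}$ is an $(R,\eps)$-map of scale $h$ on $D$.

``(3) $\Rightarrow$ (1)'': Let $T\in\tI(V)$ and $\eps>0$. Let $h(z)$ be the largest integer $r\in[0,d(z,x_0)]$ with $\|T\chi_{B(z,r)}\|\le\eps$, and put $h(z)=0$ if there is none. By \eqref{eq:local}, $h$ is a gauge for $V$. Choose $S$ of propagation at most some $R$ with $\|S-T^*T\|\le\eps^2$, and $\delta>0$ with $|\Sigma_R|\,\|S\|\,\delta\le\eps^2$.

Take an $(R,\delta)$-map $\xi$ of scale $h$ on a set $D$ surrounding $U^c$. Removing $\{h=0\}\in\LL(U)$ from $D$, we may assume that $h(z)>0$ whenever $\xi_x(z)\ne0$ for some $x\in D$. Put $\psi_z(x)=\xi_x(z)^{1/2}$ on $D$ and $\psi_z=0$ elsewhere. Then $\sum_z\psi_z^2=\chi_D$, so $\Psi(\,\cdot\,)=\sum_z\psi_z(\,\cdot\,)\psi_z$ is a completely positive contraction. Since $\psi_zT^*T\psi_z\le\eps^2\psi_z^2$, we have $\|\Psi(T^*T)\|\le\eps^2$.

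For $x,y\in D$, the map $\Psi$ multiplies the $(x,y)$ entry by $\langle\sqrt{\xi_x},\sqrt{\xi_y}\rangle$. This is within $\delta$ of $1$ when $d(x,y)\le R$. By \eqref{eq:dec}, $\|\Psi(S)-\chi_DS\chi_D\|\le\eps^2$. Altogether $\|T\chi_D\|^2\le4\eps^2$, and \eqref{eq:dist} gives $T\in I(U)$.
\end{proof}

\section{Comparison with partial Property A}\label{sec:range}

We first record a way to build gauges. Given non-empty sets $Y_n\in\LL(V)$, $n\ge1$, put
\begin{equation}\label{eq:gauge}
h(z)=\min_n\max\{n,\,d(z,Y_n)-1\}.
\end{equation}
Then $\{h\le r\}\subseteq\bigcup_{n\le r}\Nd_{r+1}(Y_n)$, so $h$ is a gauge for $V$. If $x\in Y_n$ and $d(x,z)\le h(z)$, then $d(x,z)\le n$. Thus a map of scale $h$ has scale $n$ on $Y_n$.

\begin{rem}
This recovers \cite[Theorem H]{WZ}. If $U$ is countably generated, there are sets $D_n$ surrounding $U^c$ such that every set surrounding $U^c$ contains one of them. If (H1) fails for some $(R,\eps)$, choose a finite $Y_n\subseteq D_n$ carrying no $(R,\eps)$-map of scale $n$. The proper function \eqref{eq:gauge} then violates $\mathrm A(X,U)$, so (H3) fails.
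\end{rem}

The next lemma is the usual composition of partitions of unity, as in \cite{DG07}.

\begin{lem}\label{lem:compose}
If $X$ has $\mathrm A(V,U)$ and $\{X(\omega)\}_{\omega\in V^c}$ has uniform Property A, then $X$ has partial Property A towards $U^c$.
\end{lem}

\begin{proof}
We may assume $V\ne\beta X$. Let $h(z)$ be the largest integer $r\in[0,d(z,x_0)]$ such that $B(z,r)$ embeds isometrically in some $X(\omega)$ with $\omega\in V^c$. This is a gauge for $V$ by \cite[Proposition 3.10]{SW17}.

Given $R,\eps$, there is $S$ such that every ball $B(z,h(z))$ carries an $(R,\eps)$-map $\eta^z$ of scale $S$. Take an $(R,\eps)$-map $\xi$ of scale $h$ on a set $D$ surrounding $U^c$, and put $\zeta_x=\sum_z\xi_x(z)\eta^z_x$. Then $\zeta$ has scale $S$. For $x,y\in D$ with $d(x,y)\le R$,
\[
\|\zeta_x-\zeta_y\|_1\le\|\xi_x-\xi_y\|_1+\sum_z\min\{\xi_x(z),\xi_y(z)\}\,\|\eta^z_x-\eta^z_y\|_1\le2\eps.\qedhere
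\]
\end{proof}

Taking $V=U$ and using Theorem \ref{thm:main}, we obtain:

\begin{cor}\label{cor:gap}
Condition (H1) holds if and only if $I(U)=\tI(U)$ and $\{X(\omega)\}_{\omega\in U^c}$ has uniform Property A.
\end{cor}

\begin{thm}\label{thm:range}
For a space $X$, the following are equivalent:
\begin{enumerate}
\item $\{X(\omega)\}_{\omega\in\partial_\beta X}$ has uniform Property A;
\item (H1), (H2) and (H3) are equivalent for every $U$;
\item (H2) implies (H1) for every $U$;
\item (H3) implies (H2) for every $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1), condition (H3) implies (H1) by Theorem \ref{thm:main} and Lemma \ref{lem:compose} with $V=X$. So (1) implies (2), which clearly implies (3) and (4).

Suppose that (1) fails. There are $R_0,\eps_0$ and finite subsets $W_n\subseteq X(\omega_n)$, with $\omega_n\in\partial_\beta X$, such that no $(R_0,\eps_0)$-map $W_n\to\Prob(W_n)$ has scale $2n$.

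\emph{Failure of (3).} Let $U^c$ be the closure of $\bigcup_nX(\omega_n)$. It is separable, so (H2) holds by Corollary \ref{cor:sep}. By Corollary \ref{cor:gap}, (H1) fails.

\emph{Failure of (4).} Each $W_n$ has isometric copies in $X$ outside any given finite set. Choose copies $W_{n,j}$, $n,j\ge1$, with
\[
d(W_{n,j},W_{n',j'})>n+j+n'+j'\qquad\text{for }(n,j)\ne(n',j'),
\]
and points $z_{n,j}\in W_{n,j}$. The family
\[
\LL=\Big\{Y\subseteq X:\ \lim_{n\to\infty}\liminf_{j\to\infty}d(Y,W_{n,j})=\infty\Big\}
\]
is an ideal in $X$ containing the finite sets. Let $U$ be the corresponding invariant open set.

Given $R$ and a proper function $h$, choose $j(n)\ge R$ such that $h(z_{n,j})\ge n+\diam W_n$ for all $j\ge j(n)$. The sets $\Nd_n(W_{n,j})$ with $j\ge j(n)$ are more than $R$ apart, and their union surrounds $U^c$. Putting $\xi_x=\delta_{z_{n,j}}$ on $\Nd_n(W_{n,j})$ defines an $(R,0)$-map of scale $h$. Thus $\mathrm A(X,U)$ holds, and so does (H3).

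On the other hand, $Y_n=\bigcup_jW_{n,j}$ belongs to $\LL$, so \eqref{eq:gauge} defines a gauge $h$ for $U$. Every set surrounding $U^c$ contains some $W_{n,j}$. An $(R_0,\eps_0)$-map of scale $h$ would have scale $n$ on $W_{n,j}$, and would give a map $W_n\to\Prob(W_n)$ of scale $2n$. Thus $\mathrm A(U,U)$ fails, and so does (H2).
\end{proof}

\begin{ex}
For a coarse disjoint union of finite connected graphs of bounded degree with girth tending to infinity, all limit spaces are trees. So (H1)--(H3) are equivalent for every $U$, even when the graphs are expanders. All limit spaces of a finitely generated group are isometric to the group \cite[Lemma B.1]{SW17}. So for groups the equivalence holds for every $U$ exactly when the group has Property A. Finally, the space in \cite[Example 5.10]{WZ} contains infinitely many copies of each graph in an expander sequence. These graphs are limit spaces, so both converse implications fail for suitable sets $U$.
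\end{ex}

\section{Generic amenability}\label{sec:generic}

Throughout this section, $F=U^c$ is non-empty.

\begin{defn}\label{defn:generic}
The groupoid $G(X)_F$ is \emph{generically amenable} if for all $R,\eps$ there are a dense open set $W\subseteq F$ and a locally constant map $p:W\to\Prob(\Gamma)$ with the following property. The measures $\xi_\omega=\sum_\gamma p_\omega(\gamma)\delta_{\gamma\omega}$ satisfy $\|\xi_\omega-\xi_{t\omega}\|_1\le\eps$ whenever $t\in\Sigma_R$ and $\omega,t\omega\in W$.
\end{defn}

Requiring $W=F$ gives back amenability. The notion is in the spirit of the generic dynamics of Sullivan, Weiss and Wright \cite{SWW}.

Recall that $F$ satisfies the \emph{countable chain condition} if every disjoint family of non-empty open subsets is countable. The support of a measure has this property. By Corollary \ref{cor:norm}, so does $F$ whenever $\mathfrak I_U$ contains a primitive ideal.

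\begin{thm}\label{thm:generic}
Suppose that $F$ satisfies the countable chain condition. Then $I(U)=\tI(U)$ if and only if $G(X)_F$ is generically amenable.
\end{thm}

\begin{proof}
Any sequence of disjoint clopen sets $O_n\subseteq F$ lifts to disjoint sets $D_n\subseteq X$ with $\overline{D_n}\cap F=O_n$. Every open subset of $F$ contains a dense union of such a sequence, and disjoint subsets of $X$ have disjoint closures. Hence disjoint open subsets of $F$ have disjoint closures. Equivalently, the closure in $F$ of every open set is clopen.

\emph{Sufficiency.} Fix $R$, $\eps$ and a gauge $h$ for $U$, and take $W$ and $p$ as in the definition. Choose disjoint clopen sets $O_n\subseteq W$ with dense union, such that $p$ has a constant value $p_n$ on $O_n$. Lift them to sets $D_n$, and put $\xi_x=\sum_\gamma p_n(\gamma)\delta_{\gamma x}$ for $x\in D_n$. Choose $r_n$ such that these measures are supported in $B(x,r_n)$.

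Remove from $D_n$ the points $x$ for which either
\begin{itemize}
\item $h<r_n$ somewhere on $B(x,r_n)$, or
\item $tx\in D_k$ and $\|\xi_x-\xi_{tx}\|_1>\eps$ for some $k\le n$ and $t\in\Sigma_R$.
\end{itemize}
The points of the first kind form a set in $\LL(U)$. So do those of the second kind, because the function
\[
\omega\mapsto\Big\|\sum_\gamma p_n(\gamma)\delta_{\gamma\omega}-\sum_\gamma p_k(\gamma)\delta_{\gamma t\omega}\Big\|_1
\]
is locally constant on $\beta X$ and at most $\eps$ on $O_n\cap tO_k$. The union $D$ of the remaining sets therefore has closure containing every $O_n$, so it surrounds $F$. On $D$, $\xi$ is an $(R,\eps)$-map of scale $h$. Theorem \ref{thm:main} gives $I(U)=\tI(U)$.

\emph{Necessity.} Fix $R$, a tame measure $\mu$ on $F$ and $\delta\in(0,1)$. Choose the $f_t$ with $2KQ(\mu)^{1/2}\le\delta^2$. We repeat the tiling procedure inside $F$, removing a clopen family of tiles at each step.

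Start with $Z_0=F$. Given a clopen set $Z_\alpha$, stop and put $Z=Z_\alpha$ if $\delta m(Z_\alpha)\le Q(m)$ for all weights $m$ on $F$. Otherwise this inequality fails for a weight on a single orbit. Lemma \ref{lem:tile} then gives a set $P=\{\gamma_1\omega,\dots,\gamma_n\omega\}\subseteq Z_\alpha$ of $n$ distinct points satisfying \eqref{eq:tile} with $c=\delta$.

Choose a clopen neighbourhood $O\subseteq F$ of $\omega$ such that the sets $\gamma_iO$ are disjoint subsets of $Z_\alpha$. Shrink it so that the values $f_t(\gamma_i\omega')$, and the truth of the relations $t\gamma_i\omega'=\gamma_j\omega'$ and $t\gamma_i\omega'\in Z_\alpha$, are independent of $\omega'\in O$. Then every tile $P(\omega')=\{\gamma_i\omega'\}_i$ satisfies \eqref{eq:tile}. Put
\[
A_\alpha=\bigcup_i\gamma_iO,\qquad \Delta_\alpha=\bigcup_{\omega'\in O}\partial_{Z_\alpha}P(\omega'),\qquad Z_{\alpha+1}=Z_\alpha\setminus A_\alpha.
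\]
These sets are clopen. Define $z(\gamma_i\omega')=\omega'$ on $A_\alpha$. At a limit ordinal, let $Z_\alpha$ be the interior of the intersection of the earlier sets. It is clopen by the first paragraph.

When the process stops, $W=Z\cup\bigcup_\alpha A_\alpha$ is dense and open. Put $z=\mathrm{id}$ on $Z$. Then $W$ is a disjoint union of clopen sets on each of which $z$ is given by one element of $\Gamma$. The closure $\Delta^+$ of $\bigcup_\alpha\Delta_\alpha$ is clopen, and meets $W$ exactly in that union. Put $\Delta=Z\cup\bigcup_{t\in\Sigma_R}t\Delta^+$. As in Proposition \ref{prop:tiling},
\begin{equation}\label{eq:root}
z(\omega)=z(t\omega)\qquad\text{if }\omega,t\omega\in W,\ \omega\notin\Delta,\ t\in\Sigma_R.
\end{equation}

By Baire's theorem, the invariant set $\Omega=\bigcap_{\gamma\in\Gamma}\gamma W$ is dense in $F$. Hence $\ker\Phi_\Omega=\tI(U)=I(U)\subseteq\ker\kappa_\mu$, and Lemma \ref{lem:transfer} applies with $\mathcal B=\{\Omega\}$. For weights $m$ on $\Omega$, summing \eqref{eq:tile} and using the stopping rule give
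\[
m(\chi_{\Delta^+}-\delta)\le Q(m)\qquad\text{and}\qquad m(\delta\chi_Z)\le Q(m).
\]
Extend these two functions continuously to $\beta X$. The lemma yields $\mu(\Delta^+)\le2\delta$ and $\mu(Z)\le\delta$, so $\mu(\Delta)\le(2K+1)\delta$.

Lemma \ref{lem:minimax} now gives finitely many such triples $(W_i,z_i,\Delta^{(i)})$ and convex coefficients $\lambda_i$ with $\sum_i\lambda_i\chi_{\Delta^{(i)}}<\eps/2$ on $F$. By \eqref{eq:root}, the measures $\xi_\omega=\sum_i\lambda_i\delta_{z_i(\omega)}$ on the dense open set $\bigcap_iW_i$ witness generic amenability.
\end{proof}

\begin{rem}
The chain condition cannot be omitted, because $G(X)_{\partial_\beta X}$ is always generically amenable. Indeed, every infinite subset of $X$ contains a sequence $Y$ whose mutual distances tend to infinity, and the clopen set $\overline Y\cap\partial_\beta X$ meets each orbit at most once. Take a maximal family of such sets with disjoint $\Gamma$-saturations. The union of these saturations is dense and open, and on it we let $\xi_\omega$ be the point mass at the distinguished point of the orbit of $\omega$. On the other hand, $I(X)\ne\tI(X)$ whenever $X$ fails Property A.
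\end{rem}

\section{Open questions}\label{sec:open}

We have determined when $\mathfrak I_U$ is a single point, but we have not described it when it is larger. The examples in \cite{GQW} show that new invariants are needed. For primitive ideals, Theorem \ref{thm:kernel} and Corollary \ref{cor:norm} reduce the problem to the following.

\begin{Q}
Let $\mu$ be an ergodic quasi-invariant measure on $\partial_\beta X$. Which ideals of the irreducible $C^*$-algebra $\kappa_\mu(C^*_u(X))$ meet $C(\supp\mu)$ trivially?
\end{Q}

\end{document}
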